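\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{The schemes that are defined over the field\\ with one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\Zb{\overline{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\ra{\rightarrow}
\def\ot{\otimes}
\def\sbs{\subset}
\def\ts{\times}
\def\vp{\varphi}
\def\ul{\underline}
\def\uul#1{\underline{\underline{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\def\st#1{\medskip\noindent{\bf #1.}}
\def\fin{\hfill q.e.d.\medskip}

\begin{document}

\maketitle

A geometry over the ``field with one element'' $\F_1$ comes with an extension of scalars from $\F_1$ to $\Z$, and so singles out a class of ordinary schemes. These are expected to be few, and of a combinatorial nature. In the first such geometry, due to C.~Soul\'e \cite{So1}, a variety $X$ over $\F_1$ is given by finite sets of points, with values in the rings finite and flat over $\Z$, and by a complex algebra of functions. Its extension $X_\Z$ is characterized by a universal property. Soul\'e asked which schemes are of the form $X_\Z$ (\cite{So1}, Question~1), and his main theorem says that the smooth toric varieties are. L\'opez Pe\~na and Lorscheid \cite{LL1} extended this to the affinely torified varieties, which is the strongest earlier result I know of. It reaches no irrational variety, and it leaves out flag varieties such as the Grassmannian $G(2,4)$.

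This article answers Soul\'e's question completely. {\it A scheme of finite type over $\Z$ is of the form $X_\Z$ if and only if it is reduced and each of its irreducible components has a point with values in the ring of all algebraic integers} (Theorem~1). The scheme is not assumed to be smooth, quasi-projective or separated. The algebras of functions can always be taken to be commutative Banach algebras, a condition that Soul\'e proposes in order to exclude trivial constructions. In particular every reduced scheme which is proper and flat over $\Z$ is defined over $\F_1$.

Soul\'e also considers a variant in which points take their values only in the group rings of finite abelian groups. With Banach algebras this variant is much more restrictive. An affine scheme is then defined over $\F_1$ if and only if it receives, from a finite union of diagonalizable groups, a morphism which is schematically dominant modulo every prime. The same criterion holds for quasi-projective schemes, if $X$ is required to be finitely generated (Theorem~2). As a consequence, all flag varieties are defined over $\F_1$ in both senses, with the points given by their Bruhat cells and with the expected zeta function (Theorem~3). This solves a problem raised in \cite{So1},~5.4.

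For an affine scheme $V$, the model in Theorem~1 is easy to describe. Its points are the points of $V$ whose complex conjugates all lie in a large compact set $K\sbs V(\C)$, and its functions are the uniform limits of polynomials on $K$. The work is to show that a function which is integral at these points is a regular function on $V$. We do so by dominating $V$ by schemes finite over an affine space. A general scheme need not have an open cover by affine schemes defined over $\F_1$, so we present it instead as a quotient of an affine scheme of larger dimension.

The first section reviews earlier work. The second contains the results on integral points that we need, and the third recalls Soul\'e's definitions. Section~4 gives a necessary condition for a scheme to be defined over $\F_1$, and the tools for the converse. Theorems~1 and~2 are proved in Section~5, and Section~6 deals with zeta functions.

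\section{Some history}

\subsection{ \ } The field $\F_1$ goes back to Tits \cite{T}, and the idea of its algebraic geometry and zeta functions was developed by Manin \cite{Ma}. Soul\'e's proof that smooth toric varieties are defined over $\F_1$ rests on one observation: a continuous function on a compact torus which is integral at the torsion points has integer Fourier coefficients. We use it as Lemma~4. The use of a compact subset of $V(\C)$ also comes from \cite{So1}, where the idea of a datum at infinity is attributed to Bost. Our references to \cite{So1} follow the numbering of the arXiv version of April 2003.

\subsection{ \ } Connes and Consani \cite{CC} modified the definition, using finite abelian groups and a complex variety in place of the algebra, and showed that Chevalley schemes are varieties over $\F_{1^2}$. Finite abelian groups are also used in \cite{So2}. L\'opez Pe\~na and Lorscheid call {\it torified} a reduced scheme of finite type over $\Z$ which is partitioned into locally closed split tori, and {\it affinely torified} one which is moreover covered by affine open unions of these tori. They define the latter over $\F_1$ in Soul\'e's sense (\cite{LL1}, Theorem~3.11). This covers all toric varieties and the split Chevalley schemes. They point out that the condition on the cover fails for the usual torification and atlas of $G(2,4)$, and that the candidates they obtain for Grassmannians do not satisfy Soul\'e's definition (\cite{LL1}, \cite{LL2}; see also \cite{MM}).

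There are many other geometries over $\F_1$, surveyed in \cite{LL2}. Our results do not concern them.

\subsection{ \ } The arithmetic input is Rumely's local-global principle \cite{R1}, in the form given by Moret-Bailly \cite{MB}. Integral points whose conjugates lie in a given compact set are the subject of Fekete--Szeg\H{o} theory; see \cite{R2} and \cite{QY} for curves. We are free to enlarge the compact set, and need no capacities. Proposition~1 is a weak substitute, for affine schemes, for the finite morphisms to projective space constructed in \cite{GLL} and \cite{CMPT}. To pass from affine to general schemes we use Ferrand's pushouts \cite{Fe} and Jouanolou's device \cite{J}.

\section{Preliminaries}

As in \cite{So1}, a {\it variety over} $\Z$ is any scheme of finite type over $\Z$. Let $\Zb\sbs\Qb\sbs\C$ be the ring of algebraic integers. For each prime $p$ we fix an embedding of $\Qb$ in $\Qb_p$, whose ring of integers is $\Zb_p$. An {\it integral point} of $V$ is an element of $V(\Zb)$. We call $V$ {\it admissible} if it is reduced and each of its irreducible components has an integral point. An admissible variety is flat over $\Z$.

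\subsection{ \ } We use the following theorem (\cite{R1}; \cite{MB}, II, Th\'eor\`eme~1.3).

\st{Rumely's theorem} {\it Let $F\sbs\Qb$ be a number field and $W$ an integral separated scheme of finite type over $\cO_F$, which maps onto $\Spec\cO_F$ and has a geometrically irreducible generic fibre. Then the set $W(\Zb)$ of points over $\cO_F$ is not empty, and it is $p$-adically dense in $W(\Zb_p)$ for every $p$.}

\st{Lemma 1} {\it For a reduced and irreducible variety $V$ over $\Z$ the following are equivalent:}

i) {\it $V$ has an integral point;}

ii) {\it every irreducible component of $V\ot\Zb$ maps onto $\Spec\Zb$;}

iii) {\it the integral points are Zariski dense in $V$.}

\noindent {\it If they hold and $V$ is affine, the integral points at which $V_\Q$ is smooth are dense in $V(\Zb_p)$ for every $p$.}

\st{Proof} Each condition implies that $V$ is flat. The components of $V\ot\Zb$ are then the closures of those of $V_{\Qb}$, and the Galois group permutes them transitively. Hence i) implies ii), and clearly iii) implies i).

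Assume ii). Let $F$ be a number field over which these components are defined, and $W$ an irreducible component of $V\ot\cO_F$. It maps onto $\Spec\cO_F$. Let $U_0\sbs W$ be the inverse image of a nonempty affine open subset of $V$. For each of the finitely many primes $v$ of $F$ above which $U_0$ is empty, choose an irreducible component $\Phi_v$ of the fibre $W_v$. It has codimension one, so it is a component of $W-U_0$, and there is an affine open set $U_v\sbs U_0\cup\Phi_v$ which meets $\Phi_v$. The union of $U_0$ and the $U_v$ is separated. Indeed this can be checked locally on $\Spec\cO_F$, and $U_0\cap U_v$ is closed in
$$
U_0\ts_{\cO_F}U_v=U_0\ts_{\cO_F}(U_0\cap U_v)\,.
$$
By Rumely's theorem this union has an integral point, whose generic point lies in $U_0$. This proves iii).

The last assertion follows from Rumely's theorem applied to each $W$, since the smooth points form a dense open subset of $V(\Qb_p)$. \fin

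\subsection{ \ } Let $\Spec A$ be admissible. A {\it chart} of $A$ is a homomorphism $\psi:A\ra B$ whose kernel is a minimal prime, where $B$ is a domain which contains a polynomial ring $\Z[u]=\Z[u_1,\ldots,u_r]$ and is finite over it. The {\it special points} of the chart are the homomorphisms $y\circ\psi$, where $y:B\ra\C$ sends each $u_i$ to a root of unity. They are integral points, and their set is stable under the Galois group.

\st{Proposition 1} {\it Let $A$ be a finitely generated domain, $P:A\ra\Zb$ an integral point at which $\Spec A_\Q$ is smooth, and $n\geq1$ an integer. There exist a chart $\psi:A\ra B$ and a homomorphism $y:B\ra\Zb$ such that $y(u_i)=1$ for all $i$ and $y\circ\psi\equiv P$ modulo $n\Zb$.}

\st{Proof} Let $L$ be a number field containing $P(A)$, and $F$ the function field of the component of $\Spec(A\ot L)$ which passes through $P$. It contains $A$ and $L$. Choose generators $a_1,\ldots,a_m$ of $A$ and put
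$$
a'_j=(a_j-P(a_j))/n\,,\qquad A'=\cO_L[a'_1,\ldots,a'_m]\sbs F\,.
$$
It is enough to embed $A'$ in the integral closure $\Lambda$ of some polynomial ring $\Z[u]$ in an algebraic closure of $\Q(u)$. We then take for $B$ the ring generated by $A'$ and the $u_i$. The map $u_i\mapsto1$ extends to $y:B\ra\Zb$. After composing with an automorphism of $\Zb$ we may assume that $y$ is the identity on $\cO_L$, and then $y(a_j)=P(a_j)+ny(a'_j)$.

Let $d$ be the transcendence degree of $F$. If $d=0$ then $A'=\cO_L$ and we are done. Otherwise let $z_1,\ldots,z_d$ be a regular system of parameters at $P$, and $w$ the valuation of $F$ given by the order of vanishing at $P$. Put $\tau_i=z_i/z_d$ for $i<d$. The valuation $w$ is trivial on $k=L(\tau_1,\ldots,\tau_{d-1})$, so it is a place of the function field in one variable $F/k$. By the Riemann--Roch theorem there is an $s\in F$ whose only zero is $w$.

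Since $w(a'_j)>0$, and $w$ is the only place of $F$ above the place $s=0$ of $k(s)$, the non-leading coefficients of the minimal polynomial of $a'_j$ over $k(s)$ vanish at $s=0$. We can therefore write all these coefficients in the form
$$
s\,g(\tau,s)/h(\tau,s)\,,\qquad g,h\in\cO_L[\tau,s]\,,\quad h(\tau,0)\neq0\,,
$$
with a common denominator $h$. Multiplying by the conjugates of $h$, we may assume that $h\in\Z[\tau,s]$. Let $N$ be the greatest common divisor of the coefficients of $h(\tau,0)$, and put $t=s/N$. Then $h(\tau,Nt)=Nh_1(\tau,t)$, where $h_1\in\Z[\tau,t]$ is primitive, and the coefficients become $t\,g(\tau,Nt)/h_1$. Thus $(\tau,t)$ is a transcendence basis of $F$, and the elements of $A'$ are integral over $\Z[\tau,t,1/h_1]$. It remains to embed this last ring in some $\Lambda$, for any extension of the embedding to $F$ will send $A'$ into $\Lambda$.

Let $e=\deg h_1+1$, and consider the primitive form
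$$
H(x_0,\ldots,x_d)=x_0^e\,h_1(x_1/x_0,\ldots,x_d/x_0)\,,
$$
which is divisible by $x_0$. By Rumely's theorem (in this case a theorem of Skolem) there is a $\beta\in\Zb^{\,d+1}$ such that $H(\beta)$ is a unit. Take $d+1$ variables $u=(u_0,\ldots,u_d)$, and let $\lambda$ be a root of
$$
H(u+\lambda\beta)=1\,.
$$
The leading coefficient of this equation is $H(\beta)$, so $\lambda\in\Lambda$. Put $\xi=u+\lambda\beta$. As $H(\xi)=1$, the element $\xi_0$ is a unit of $\Lambda$, and so is
$$
h_1(\xi_1/\xi_0,\ldots,\xi_d/\xi_0)=\xi_0^{-e}\,.
$$
This equation also shows that $u_0,\ldots,u_d$ are algebraic over the field generated by $\lambda$ and the $d$ quotients $\xi_i/\xi_0$. Hence these quotients are algebraically independent, and sending $(\tau,t)$ to them gives the embedding. \fin

\subsection{ \ } The charts just constructed may cover only a small part of certain fibres of $\Spec A$. The next statement makes up for this. If $Z$ is a finite set of integral points, we denote by $I_Z\sbs A$ the intersection of their kernels.

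\st{Proposition 2} {\it Let $\Spec A$ be admissible and $\fm$ a maximal ideal of $A$. There are finitely many charts of $A$ such that, for every $k\geq1$, some finite set $Z$ of their special points satisfies $I_Z\sbs\fm^k$.}

\st{Proof} Let $p$ be the characteristic of $A/\fm$. The completion $\widehat A$ at $\fm$ is compact and has no $p$-torsion. It is reduced, because $A$ is excellent. Say that a homomorphism $A\ra\Zb_p$ is {\it centred} if it sends $\fm$ into the maximal ideal. It then extends continuously to $\widehat A$, since its values lie in a finite extension of $\Z_p$. We shall use the following fact twice.

\smallskip

\noindent $(*)$ {\it Let $C$ be a domain which contains $\Z_p[[X_1,\ldots,X_e]]$ and is finite over it, and let $c\in C$ be nonzero. There is a continuous homomorphism $C\ra\Zb_p$ which sends each $1+X_i$ to a root of unity of $p$-power order and does not kill $c$.}

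\smallskip

\noindent Indeed $c$ divides a nonzero power series. By the Weierstrass preparation theorem, applied to one variable at a time, this series does not vanish at all the points in question. Evaluation at such a point extends to $C$ by integrality.

Let $c\in\widehat A$ be nonzero. By Cohen's structure theorem, $(*)$ applies to the quotient of $\widehat A$ by a minimal prime not containing $c$. So there are a centred homomorphism $z$ and an $l\geq1$ with $z(c)\notin p^l\Zb_p$. Let $\fp$ be a minimal prime of $A$ killed by $z$. By Lemma~1 and Proposition~1 there are a chart $\psi:A\ra B$ with kernel $\fp$ and a homomorphism $y:B\ra\Zb$ with $y(u_i)=1$ and $y\circ\psi\equiv z$ modulo $p^l$. Then $y\circ\psi$ is centred and does not kill $c$.

Put $C_0=\Z_p[[u_1-1,\ldots,u_r-1]]$. The ring $B\ot_{\Z[u]}C_0$ is finite and torsion-free over $C_0$, and $y$ extends to it. Let $C$ be its quotient by a minimal prime killed by $y$. This is a complete local domain, finite over its subring $C_0$. It contains $B$, because $B$ is a domain integral over $\Z[u]$. As $y\circ\psi$ is centred, $\psi$ extends to a local homomorphism $\widehat A\ra C$. Let $J$ be its kernel. We have $c\notin J$. By $(*)$, an element of $\widehat A$ which is killed by all the centred special points of the chart belongs to $J$.

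We claim that $J$ is minimal among the primes containing $\fp\widehat A$. Let $d$ be the transcendence degree of $A/\fp$, so that $\widehat A/\fp\widehat A$ has dimension $d+1$. The ring $\widehat A/J$ is finite over a subring $\Z_p[[X_1,\ldots,X_e]]$, and we must show that $e\geq d$. The derivations $\partial/\partial u_i$ of $C_0$ extend to $\Frac C$. They send $C$ into a finitely generated $C$-module, so they are continuous on $C$. By the chain rule, and since the characteristic is zero, the gradient of any element of $\widehat A/J$ is a linear combination over $\Frac C$ of the gradients of $X_1,\ldots,X_e$. But $A/\fp\sbs B$ contains $d$ algebraically independent elements, and their gradients are linearly independent. This proves the claim.

Hence only finitely many ideals $J$ occur as $c$ varies, and their intersection is zero. Keep one chart for each of them. The kernels in $\widehat A$ of the centred special points of these charts are closed and have zero intersection. By compactness, a finite intersection of them is contained in the open ideal $\fm^k\widehat A$. \fin

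\subsection{ \ } An affine open subset of an admissible variety need not be admissible. We use the following replacement for an affine cover. The variety $T$ will be empty except in Section~6.

\st{Proposition 3} {\it Let $V$ be admissible, and let $T\ra V$ be a morphism with $T$ affine and admissible. There are affine admissible varieties $V_0$, $V_1$ and morphisms
$$
\pi_1,\pi_2:V_1\ra V_0\,,\qquad\rho:V_0\ra V\,,
$$
such that $\rho$ is the coequalizer of $\pi_1$ and $\pi_2$ in the category of schemes, and the $V$-scheme $T$ is open and closed in $V_0$.}

\st{Proof} We begin with a construction. Let $U\sbs V$ be an affine open set, $O$ a finite product of rings of integers of number fields, and $z:\Spec O\ra V$ a morphism. Assume that the generic points of $\Spec O$ map into $U$, and that each irreducible component of $U$ contains the image of one of them. Choose $N$ such that $\Spec O[1/N]$ maps into $U$, and extend $z^*$ to a surjection
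$$
\eta:\cO(U)[t_1,\ldots,t_m]\ra O[1/N]\,.
$$
Put $C=\eta^{-1}(O)$. The spectrum of a fibre product of rings along a surjection is a pushout in the category of schemes (\cite{Fe}, Th\'eor\`eme~5.1). So $\Spec C$ is the pushout of $U\ts\A^m$ and $\Spec O$ along $\Spec O[1/N]$, and it maps to $V$. As $V$ is of finite presentation, this map factors through $Y=\Spec C'$ for a finitely generated subring $C'\sbs C$. Enlarging $C'$, we may assume that $C'_\Q=C_\Q=\cO(U)_\Q[t]$. Then:
\begin{itemize}
\item[a)] $Y$ is flat, and $Y_\Q=U_\Q\ts\A^m$ as a $V$-scheme;
\item[b)] $z$ lifts to $Y$, so that $Y$ is admissible;
\item[c)] $Y\ra V$ has a section over $U$, given by $t=0$.
\end{itemize}

Now let $(U_j)$ be a finite affine open cover of $V$. By Lemma~1, we can choose on each irreducible component of $V$ an integral point whose generic point lies in every $U_j$ meeting that component. Do the same on $T$, with the inverse images of the $U_j$. Apply the construction to $U_j$ and to all the chosen points whose generic point maps into $U_j$. We get $Y_j\ra V$, with a section $s_j$ over $U_j$. Put
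$$
Y=\coprod_jY_j\,,\qquad V_0=T\sqcup Y\,,
$$
and let $W$ be the schematic closure of the generic fibre in $V_0\ts_VY$.

By a), $W_\Q$ is the disjoint union of the schemes $\rho^{-1}(U_j)_\Q\ts\A^{m_j}$. So $W$ is reduced, and its components correspond to the pairs $(\Gamma,j)$, where $\Gamma$ is a component of $V_0$ meeting $\rho^{-1}(U_j)$. Such a $\Gamma$ contains one of the chosen points, or a lift of one, and by b) the image of that point in $V$ also lifts to $Y_j$. Hence $W$ is admissible. Applying the construction to an affine cover of $W$, we find an affine admissible variety $V_1$ and a morphism $V_1\ra W$ which has sections locally on $W$. Let $\pi_1,\pi_2$ be its composites with the two projections to $V_0$.

Let $h$ be a morphism from $V_0$ to some scheme, with $h\pi_1=h\pi_2$. Then $h$ has the same composite with the two projections of $W$. The morphism $({\rm id},s_j\rho):\rho^{-1}(U_j)\ra V_0\ts_VY$ factors through $W$, because its source is flat. Therefore
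$$
h=h\,s_j\,\rho\quad\hbox{on }\rho^{-1}(U_j)\,.
$$
Composing with $s_i$ shows that $hs_i=hs_j$ on $U_i\cap U_j$. So the $hs_j$ glue to a morphism $\vp$ on $V$ with $h=\vp\rho$. It is unique, since $\rho$ has local sections. \fin

\section{Definitions}

We recall the definitions of \cite{So1}, \S3.

\subsection{ \ } Let ${\mathcal R}$ be the category of rings finite and flat over $\Z$. A {\it gadget} (``truc'') $X$ consists of a functor $\ul X$ from ${\mathcal R}$ to sets, a $\C$-algebra $\fa_X$, and evaluation homomorphisms $e_{x,\sigma}:\fa_X\ra\C$, given for $x\in\ul X(R)$ and $\sigma:R\ra\C$ and natural in $R$. It is {\it finite} if all the sets $\ul X(R)$ are finite. A morphism $\vp:X\ra X'$ consists of a natural transformation $\ul\vp:\ul X\ra\ul X'$ and a homomorphism $\vp^*:\fa_{X'}\ra\fa_X$, compatible with the evaluations. It is an {\it immersion} if both are injective.

A variety $V$ over $\Z$ gives a gadget, with points $V(R)$ and algebra $\cO(V_\C)$. A morphism $X\ra\A^1$ is thus a pair $(\nu,f)$, where $\nu$ assigns naturally to each $x\in\ul X(R)$ an element of $R$, where $f\in\fa_X$, and where
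\begin{equation}\label{pair}
\sigma(\nu(x))=e_{x,\sigma}(f)\,.
\end{equation}

\st{Definition 1} An {\it affine variety over} $\F_1$ is a finite gadget $X$ having an immersion $\iota:X\ra X_\Z$ into an affine variety over $\Z$, such that every morphism from $X$ to an affine variety $V$ over $\Z$ equals $\vp_\Z\circ\iota$ for a unique morphism of schemes $\vp_\Z:X_\Z\ra V$.

\subsection{ \ } Let ${\mathcal A}$ be the category of affine varieties over $\F_1$. An {\it object} $X$ consists of a contravariant functor $\uul X$ from ${\mathcal A}$ to sets, a $\C$-algebra $\fa_X$, and homomorphisms $e_x:\fa_X\ra\fa_E$, given for $x\in\uul X(E)$ and natural in $E$. Morphisms and immersions are defined as before. A variety $V$ over $\Z$ gives an object, with functor $E\mapsto\Hom(E_\Z,V)$, algebra $\cO(V_\C)$, and $e_x=\iota^*\circ x^*$.

\st{Definition 2} A {\it variety over} $\F_1$ is an object $X$ having an immersion $\iota:X\ra X_\Z$ into a variety over $\Z$, with the same universal property for all varieties $V$ over $\Z$. We also say that $X$ is a {\it model} of $X_\Z$.

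\subsection{ \ } If $R\in{\mathcal R}$ is reduced, $\Spec R$ is an affine variety over $\F_1$ and $\Hom(\Spec R,E)=\ul E(R)$ (\cite{So1}, Proposition~2). For an object $X$ we write $X(R)=\uul X(\Spec R)$, and we call $X$ {\it finite} if these sets are finite. We call $X$ {\it finitely generated} if the functor $\uul X$ is generated by finitely many elements.

The proposition just quoted is stated in \cite{So1} for all $R$. Its proof identifies $R\ot\C$ with a product of copies of $\C$, and Lemma~2 below shows that $R$ does have to be reduced. None of our results changes if the other rings are removed from ${\mathcal R}$. In \cite{LL2} the evaluations take their values in $R\ot\C$, which comes to the same thing for reduced $R$; we do not consider the non-reduced schemes that this allows.

\subsection{Variants}

In the {\it Banach variant} (\cite{So1}, 3.8.1) the algebras $\fa_X$ of Definitions~1 and~2 are required to be commutative Banach algebras. We then speak of Banach varieties and Banach models. In the {\it cyclotomic variant} (\cite{So1}, 3.1) the category ${\mathcal R}$ is replaced by its full subcategory of group rings $\Z[H]$, with $H$ finite abelian. The two can be combined. Section~4 holds in all variants. Elsewhere the cyclotomic variant is meant only when it is named.

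\section{Some properties}

\subsection{ \ } We first show that admissibility is necessary.

\st{Lemma 2} {\it Let $X$ be an affine variety over $\F_1$.}

i) {\it An element of $\fa_X$ killed by all the evaluations is zero.}

ii) {\it $X_\Z$ is reduced, and its integral points are Zariski dense.}

\st{Proof} Let $X_\Z=\Spec A$. The universal property identifies the group $A$ with the group of pairs satisfying (\ref{pair}). In particular $A$ is torsion-free. If $f$ is killed by all the evaluations, $(0,\lambda f)$ is such a pair for every $\lambda\in\C$. Since $A$ is countable, $f=0$. As $A\sbs A_\C\sbs\fa_X$, it follows that an element of $A$ which vanishes at all the integral points $\sigma\circ x$ is zero. \fin

\st{Proposition 4} {\it If $X$ is a variety over $\F_1$, then $V=X_\Z$ is admissible.}

\st{Proof} Let $I\sbs\cO_V$ be the ideal of the reduced closure of the integral points. We must show that $I=0$. Let $V'$ be the finite $V$-scheme defined by the algebra of pairs $(a,a')\in\cO_V\ts\cO_V$ with $a-a'\in I$, and let $s,s':V\ra V'$ be its two sections. By Lemma~2, every $x\in\uul X(E)\sbs\Hom(E_\Z,V)$ factors through the subscheme defined by $I$. So $sx=s'x$.

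If $g\in\cO(V'_\C)$, the element $f=\iota^*(s^*g-s'^*g)$ of $\fa_X$ is therefore killed by every $e_x$. The zero transformation and $\lambda f$ define a morphism $X\ra\A^1$ for each $\lambda\in\C$. Since $\cO(V)$ is countable, $f=0$. Thus $s\iota=s'\iota$, so $s=s'$ by uniqueness, and $I=0$. \fin

\subsection{ \ } Let $V=\Spec A$ be an affine variety flat over $\Z$, and $K\sbs V(\C)$ a compact set. Let $P(K)$ be the Banach algebra of uniform limits on $K$ of elements of $A_\C$. We say that a subfunctor $\ul X\sbs\ul V$ is {\it bounded by} $K$ if it is generated by points $x\in V(R)$ such that $R$ is reduced and $\sigma\circ x\in K$ for all $\sigma:R\ra\C$. Then $X=(\ul X,P(K))$ is a gadget, with $e_{x,\sigma}(f)=f(\sigma\circ x)$.

\st{Lemma 3} {\it The gadget $X$ is finite. Assume that $A_\C\ra P(K)$ is injective, and that $f\in A$ for every morphism $(\nu,f):X\ra\A^1$. Then $X$ is an affine variety over $\F_1$, and $X_\Z=V$.}

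\st{Proof} Let $x\in\ul X(R)$ and $a\in A$. The element $x(a)$ comes from a reduced ring, so it is semisimple in $R\ot\C$ and is determined by the numbers $\sigma(x(a))$. These are algebraic integers of degree at most the rank of $R$, whose conjugates are bounded by $\sup_K|a|$. So there are finitely many possibilities for $x(a)$, and hence for $x$.

Let $\vp:X\ra\Spec A'$ be a morphism. Each element of $A'$ gives a morphism $X\ra\A^1$, so $\vp^*(A')\sbs A$. This defines $\vp_\Z$, and no other choice is possible. For $x\in\ul X(R)$, the points $\ul\vp(x)$ and $\vp_\Z(x)$ have the same image under each $\sigma$. They are therefore equal when $R$ is reduced, and by naturality they are always equal. \fin

\subsection{ \ } The next proposition tells us how to choose $K$.

\st{Proposition 5} {\it Let $\psi:Y\ra V$ be a dominant morphism of affine schemes of finite type over $\C$, with $V$ reduced and $Y$ smooth. Let $\Theta\sbs Y(\C)$ be a set which contains, in each connected component of $Y$, a nonempty totally real submanifold of maximal dimension, and assume that $\psi(\Theta)$ is relatively compact. Then every compact subset of $V(\C)$ is contained in a compact set $K\supset\psi(\Theta)$ such that:}

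i) {\it $\cO(V)\ra P(K)$ is injective;}

ii) {\it if $f\in P(K)$, $b\in\cO(Y)$ and $f\circ\psi=b$ on $\Theta$, then $f\in\cO(V)$ and $\psi^*f=b$.}

\st{Proof} Put $A=\cO(V)$. Choose a non-zero-divisor $c\in A$ such that the map $Y_c\ra V_c$ obtained by inverting $c$ is smooth and surjective. Choose a finite set $\Sigma\sbs V(\C)$ which meets the zero set of each associated prime of $A/cA$. These are also the associated primes of $A/c^nA$, for $n\geq1$.

Choose a relatively compact open set $\Omega\sbs Y(\C)$ whose intersection with each connected component is connected and meets the given submanifold. Take it so large that $\Omega\ts\Omega$ meets each irreducible component of the smooth scheme $Y_c\ts_VY_c$. Let $K'$ be a compact set containing the given one, $\psi(\Theta)$, $\psi(\Omega)$ and a neighbourhood of $\Sigma$. Let $\varpi:\widetilde V\ra V$ be a resolution of singularities. Choose a relatively compact open set $\widetilde\Omega\supset\varpi^{-1}(K')$ whose intersection with each connected component of $\widetilde V$ is connected, and let $K$ be the image of its closure.

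The set $\Omega'=\psi(\Omega\cap Y_c)$ is open and meets every irreducible component of $V$. If $f\in P(K)$, then $f\circ\varpi$ is holomorphic on $\widetilde\Omega$. So an element of $P(K)$ which vanishes on $\Omega'$ is zero. As $\Omega'$ is Zariski dense, i) holds.

Let $f$ and $b$ be as in ii). The function $f\circ\psi-b$ is holomorphic on $\Omega$ and vanishes on $\Omega\cap\Theta$, so it is zero. The two pull-backs of $b$ to $Y_c\ts_VY_c$ then agree on a nonempty open subset of each component, and hence everywhere. By faithfully flat descent, $b=\psi^*(a/c^n)$ on $Y_c$ for some $a\in A$ and $n\geq1$. Now $c^nf-a$ vanishes on $\Omega'$, so $c^nf=a$ on $K$.

On a reduced complex space, a uniform limit of holomorphic functions is holomorphic (a theorem of Grauert and Remmert, see \cite{GR}, V.B). Thus $f$ is holomorphic near each point of $\Sigma$. So $c^n$ divides $a$ in the analytic local ring at such a point, and by faithful flatness in the algebraic one. By the choice of $\Sigma$, we have $a=c^na'$ with $a'\in A$. Then $f-a'$ vanishes on $\Omega'$, so $f=a'$. Finally $\psi^*a'=b$ on $\Omega$, and hence on $Y$. \fin

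\subsection{ \ } The following lemma is Soul\'e's argument (\cite{So1}, proof of Th\'eor\`eme~1).

\st{Lemma 4} {\it Let $M$ be a finitely generated abelian group and $g$ a continuous function on $G=\Hom(M,S^1)$. If, for every $n\geq1$, it agrees on the $n$-torsion subgroup $G[n]$ with an element of $\Z[M]$, then $g\in\Z[M]$.}

\st{Proof} For $m\in M$, the mean of $g\,m^{-1}$ over $G[n]$ is an integer. When $n=k!$ tends to infinity it converges to the Fourier coefficient of $g$ at $m$. The Fourier coefficients are thus square-summable integers, and almost all of them vanish. \fin

We extend this to a chart $\psi:A\ra B$ by taking traces. Choose $b_1,\ldots,b_n\in B$ forming a basis of $\Frac B$ over $\Q(u)$. The trace sends $B$ into $\Z[u]$. Put
$$
\delta=u_1\cdots u_r\,\det(\Tr(b_ib_j))\,,\qquad B^\circ=B[1/\delta]\,.
$$
The ring $B^\circ$ is \'etale over $\Z[u,1/\delta]$, with basis $(b_i)$. Let $\Gamma$ be the compact set of complex points of $B$ at which all $|u_i|=1$, and $\Theta$ its subset where $\delta\neq0$. Then $\Theta$ is totally real of maximal dimension in $\Spec B^\circ_\C$, and meets each of its components.

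\st{Lemma 5} {\it Let $K$ be a compact set containing the image of $\Gamma$, and $f\in P(K)$. Assume that, on every finite set of special points of the chart, $f$ agrees with an element of $A$. Then the pull-back of $f$ to $\Theta$ agrees with an element of $B^\circ$.}

\st{Proof} We also write $f$ for the pull-back. Let $\zeta\in(S^1)^r$, and extend $u\mapsto\zeta$ to the ring generated by the $n$ conjugates of $B$ over $\Z[u]$. This gives points $y_1,\ldots,y_n\in\Gamma$ above $\zeta$, such that $\Tr(b)(\zeta)=\sum_jb(y_j)$ for all $b\in B_\C$. Put
$$
T_i(\zeta)=\sum_jb_i(y_j)f(y_j)\,.
$$
If $a_k\in A_\C$ tends to $f$, the polynomials $\Tr(b_i\psi(a_k))$ tend to $T_i$ uniformly. So $T_i$ is continuous. By hypothesis, on any finite set of torsion points it agrees with $\Tr(b_i\psi(a))\in\Z[u]$ for some $a\in A$. By Lemma~4, $T_i\in\Z[u^{\pm1}]$.

There is therefore a $b\in B^\circ$ with $\Tr(b_ib)=T_i$ for all $i$. If $\delta(\zeta)\neq0$, the matrix $(b_i(y_j))$ is invertible. The $y_j$ are then all the $n$ points above $\zeta$, and $f(y_j)=b(y_j)$. \fin

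\subsection{ \ } Varieties over $\F_1$ can be obtained as quotients. This takes the place of the gluing along open sets in \cite{So1}, Proposition~5.

\st{Proposition 6} {\it Let $\pi_1,\pi_2:X_1\ra X_0$ be morphisms of affine Banach varieties over $\F_1$, and let $\rho:X_{0,\Z}\ra V$ be a coequalizer of $\pi_{1,\Z}$ and $\pi_{2,\Z}$ among varieties over $\Z$. Then $V$ has a finite and finitely generated model $X$, whose algebra is a commutative Banach algebra, such that $X(R)=\rho(\ul X_0(R))$.}

\st{Proof} Put
$$
\uul X(E)=\{\rho\circ g_\Z\;;\;g\in\Hom(E,X_0)\}\sbs\Hom(E_\Z,V)\,.
$$
This functor is generated by $\rho\in\uul X(X_0)$ and has the stated values on rings. As $\rho$ is an epimorphism, $\cO(V)$ embeds in $\cO(X_{0,\Z})$, and so $\cO(V_\C)$ embeds in $\fa_{X_0}$. Let $\fa_X$ be its closure.

For $x=\rho\circ g_\Z$, let $e_x$ be the restriction of $g^*$ to $\fa_X$. On $\cO(V_\C)$ it equals $\iota^*\circ x^*$. Its composite with any evaluation of $\fa_E$ is a character of a Banach algebra, hence continuous, and so depends only on $x$. By Lemma~2~i), $e_x$ depends only on $x$. We have defined an object $X$ with an immersion into $V$.

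Let $\vp:X\ra W$ be a morphism to a variety over $\Z$, and let $h:X_{0,\Z}\ra W$ be the image of $\rho$. By naturality, $\vp$ sends $\rho\circ g_\Z$ to $h\circ g_\Z$. In particular $h\circ\pi_{1,\Z}=h\circ\pi_{2,\Z}$, so $h=\vp_\Z\circ\rho$ for a unique $\vp_\Z:V\ra W$. Then $\vp$ and $\vp_\Z\circ\iota$ agree on the functor $\uul X$. Their homomorphisms $\cO(W_\C)\ra\fa_X$ have the same composite $\iota^*\circ h^*$ with $e_\rho$. Since $e_\rho$ is injective, they agree too. \fin

\section{The varieties defined over $\F_1$}

\subsection{ \ } Let $V$ be affine and admissible, and $K\sbs V(\C)$ compact. We denote by $\ul V_K$ the largest subfunctor of $\ul V$ bounded by $K$. For the sake of Section~6 we also consider its subfunctor $\ul V_K^-$, generated by the points with values in reduced rings in which $-1$ is a square.

\st{Proposition 7} {\it Let $V=\Spec A$ be admissible. Every compact subset of $V(\C)$ is contained in a compact set $K$ such that, for any functor $\ul X$ with $\ul V_K^-\sbs\ul X\sbs\ul V_K$, the gadget $X=(\ul X,P(K))$ is an affine variety over $\F_1$ with $X_\Z=V$, provided $\ul X$ is bounded by $K$.}

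\st{Proof} By Lemma~1 and Proposition~1 we can choose a chart $A\ra B_j$ for each minimal prime of $A$. The map $A\ra\prod B_j^\circ$ is injective. For almost all $p$, the fibre of $V$ at $p$ is reduced and is dominated by that of $\Spec\prod B_j^\circ$ (\cite{EGA}, 9.7.7 and 9.6.1), so the map remains injective modulo $p$. Call the other primes {\it exceptional}. For each exceptional $p$ and each associated prime of $A/pA$, choose a maximal ideal of $A$ containing it. Add to our list the charts which Proposition~2 provides for these maximal ideals. The list is still finite.

Let $B=\prod B_j^\circ$, the product being now over the whole list, and let $\Theta$ be the union of the sets $\Theta_j$ of 4.4. Apply Proposition~5 to $\psi:\Spec B_\C\ra V_\C$, and take $K$ to contain the images of all the $\Gamma_j$. In particular $K$ contains the set $S$ of special points of our charts. Let $(\nu,f):X\ra\A^1$ be a morphism. By Lemma~3 it is enough to prove that $f\in A$.

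Let $Z\sbs S$ be finite and stable under the Galois group. The ring
$$
R=(A/I_Z)[t]/(t^2+1)
$$
is reduced, finite and flat over $\Z$. Its complex points are the pairs $(z,\pm\sqrt{-1})$ with $z\in Z$. So the canonical map $x:A\ra R$ belongs to $\ul X(R)$. Write $\nu(x)=a+a't$ with $a,a'\in A$. By (\ref{pair}), $f(z)=a(z)\pm\sqrt{-1}\,a'(z)$ for both signs, and so $f=a$ on $Z$. Hence
\begin{equation}\label{interp}
\hbox{\it on every finite subset of $S$, $f$ agrees with an element of $A$.}
\end{equation}
By Lemma~5, $f\circ\psi$ agrees on $\Theta$ with an element $b\in B$. By Proposition~5, $f\in A_\C$ and $\psi^*f=b$. As $A_\C\cap B_\Q=A_\Q$, we get $f\in A_\Q$.

Suppose that $f\notin A$. Replacing $f$ by an integer multiple, we may assume that $a=pf$ lies in $A$ but not in $pA$, for some prime $p$. The image of $a$ lies in $pB$, so $p$ is exceptional. For one of the chosen maximal ideals $\fm$ we have $a\notin pA_\fm$. By Krull's theorem, $a\notin pA+\fm^k$ for some $k$. But there is a finite set $Z\sbs S$ with $I_Z\sbs\fm^k$, and (\ref{interp}) shows that $a\in pA+I_Z$. This is a contradiction. \fin

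\st{Theorem 1} {\it For a scheme $V$ of finite type over $\Z$ the following are equivalent:}

i) {\it $V=X_\Z$ for some variety $X$ over $\F_1$;}

ii) {\it $V$ has a finite Banach model;}

iii) {\it $V$ is reduced, and each of its irreducible components has a point with values in $\Zb$;}

iv) {\it $V$ is reduced, and each irreducible component of $V\ot\Zb$ maps onto $\Spec\Zb$.}

\noindent {\it If $V$ is affine, they hold if and only if $V=X_\Z$ for an affine variety $X$ over $\F_1$, and one can take $X=(\ul V_K,P(K))$.}

\st{Proof} Conditions iii) and iv) are equivalent by Lemma~1. Each of i) and ii) implies iii), by Proposition~4. Assume iii), and present $V$ as in Proposition~3. Choose $K_1\sbs V_1(\C)$ by Proposition~7. Then choose $K_0\sbs V_0(\C)$ by the same proposition, containing $\pi_1(K_1)\cup\pi_2(K_1)$. The morphisms $\pi_1$ and $\pi_2$ induce morphisms of affine Banach varieties
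$$
(\ul{V_1}_{\,K_1},P(K_1))\ra(\ul{V_0}_{\,K_0},P(K_0))\,,
$$
and Proposition~6 gives i) and ii). The last assertion follows from Lemma~2 and Proposition~7. \fin

\subsection{ \ } We turn to models whose points are given by roots of unity. A {\it diagonal scheme} is a finite disjoint union $D=\coprod\Spec\Z[M_l]$, where the $M_l$ are finitely generated abelian groups. Let $\mu(R)$ be the group of roots of unity of $R$, and $\mu_D(R)\sbs D(R)$ the union of the sets $\Hom(M_l,\mu(R))$. Say that a morphism $\psi:D\ra V$ is {\it dense} if
$$
\cO_V/p\ra\psi_*(\cO_D/p)
$$
is injective for every prime $p$. When the fibres of $V$ are reduced, this means that $\psi$ is dominant on each of them.

\st{Theorem 2} i) {\it Let $V$ be quasi-projective over $\Z$, and $\psi:D\ra V$ a dense morphism from a diagonal scheme. Both in the original sense and in the cyclotomic variant, $V$ has a finite and finitely generated Banach model $X$ such that
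$$
X(R)=\psi(\mu_D(R))\,.
$$
If $V$ is affine, it is the extension of an affine Banach variety with these points.}

\smallskip

\noindent ii) {\it In the cyclotomic variant, let $X$ be an affine Banach variety or a finitely generated Banach variety. Then there is a dense morphism from a diagonal scheme to $X_\Z$.}

\st{Proof} i) Suppose first that $V=\Spec A$, and put $B=\cO(D)$. The kernel $I$ of $A\ra B$ satisfies $I=pI$ for every $p$, so it is zero by Nakayama's lemma. Thus $A$ is reduced and flat, and $B/A$ is torsion-free. Choose $K$ by Proposition~5, with $\Theta=\coprod\Hom(M_l,S^1)$. The functor $\ul X=\psi(\mu_D)$ is generated by the canonical points with values in the rings $\Z[M_l/nM_l]$, so it is bounded by $K$.

Let $(\nu,f)$ be a morphism from $(\ul X,P(K))$ to $\A^1$. Applying (\ref{pair}) to the canonical points, we see by Lemma~4 that $f\circ\psi$ agrees on $\Theta$ with an element of $B$. By Proposition~5, $f\in A_\C\cap B=A$, and Lemma~3 applies. Note that $K$ can be taken to contain any given compact set.

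If $V$ is quasi-projective, there is a torsor $\rho:V_0\ra V$ under a vector bundle with $V_0$ affine (\cite{J}, Lemme~1.5). The scheme $V_1=V_0\ts_VV_0$ is affine too, and $\rho$ is the coequalizer of the projections $\pi_1,\pi_2$. Since $D$ is affine, the torsor $D'=D\ts_VV_1$ is a vector bundle over $D$, and there is a linear surjection $D\ts\A^m\ra D'$. Consider the composite
$$
\psi_1:D_1=D\ts\Gm^m\ra D\ts\A^m\ra D'\ra V_1\,.
$$
Each arrow is injective on functions modulo $p$: this is clear for the first, the second is faithfully flat, and the third is a flat base change of $\psi$. So $\psi_1$ is dense. As $\pi_1$ is faithfully flat, the morphism
$$
\psi_0=(\pi_1\psi_1,\pi_2\psi_1):D_1\sqcup D_1\ra V_0
$$
is dense as well. Apply the affine case to $\psi_1$, with a compact set $K_1$, and then to $\psi_0$, with a compact set containing $\pi_1(K_1)\cup\pi_2(K_1)$. The projections become morphisms of affine varieties over $\F_1$, and Proposition~6 gives a model $X$. On each copy of $D_1$, $\rho\psi_0$ is the projection to $D$ followed by $\psi$. Hence $X(R)=\psi(\mu_D(R))$.

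\smallskip

\noindent ii) Let $X$ be affine, with $X_\Z=\Spec A$. Choose generators $a_1,\ldots,a_m$ of $A$, and defining relations $F_1,\ldots,F_s$. The evaluations are characters of a Banach algebra, so there is an integer $c$ such that $|\sigma(x(a_j))|^2\leq c$ for all $x\in\ul X(\Z[H])$, all $\sigma$ and all $j$. By Parseval's identity on $H$, the sum of the squares of the coefficients of $x(a_j)$ is at most $c$. Hence
$$
x(a_j)=\sum_{k=1}^c\varepsilon_{jk}h_{jk}\,,\qquad\varepsilon_{jk}\in\{0,\pm1\}\,,\quad h_{jk}\in H\,.
$$
Let $L$ be the free abelian group, written multiplicatively, on symbols $t_{jk}$. Let $\theta:L\ra H$ send $t_{jk}$ to $h_{jk}$, and put $\tilde a_j=\sum_k\varepsilon_{jk}t_{jk}\in\Z[L]$. Let $M$ be the quotient of $L$ by the relations $\gamma=\gamma'$, where $\gamma$ and $\gamma'$ occur in one of the $F_i(\tilde a)$ and $\theta(\gamma)=\theta(\gamma')$. The $F_i(\tilde a)$ vanish in $\Z[H]$, hence already in $\Z[M]$. So $x$ factors as $A\ra\Z[M]\ra\Z[H]$.

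As $H$ and $x$ vary there are only finitely many possibilities for the $\varepsilon_{jk}$ and for the relations, and so for the map $A\ra\Z[M]$. Together these maps give a morphism $D\ra X_\Z$ through which every point of $X$ factors. If $a\in A$ maps into $p\,\cO(D)$, the pair $(x\mapsto x(a)/p\,,\ \iota^*(a)/p)$ is a morphism $X\ra\A^1$, so $a\in pA$. Thus the morphism is dense.

Now let $X$ be generated by finitely many elements $x_l\in\uul X(E_l)$, and put $V=X_\Z$, which is flat by Proposition~4. Choose dense morphisms $D_l\ra E_{l,\Z}$, and let $\psi:D=\coprod D_l\ra V$ be the resulting morphism. Let $J$ be the kernel of $\cO_V\ra\psi_*(\cO_D/p)$, and $V'$ the $V$-scheme defined by the algebra $\cO_V[J/p]\sbs\cO_V[1/p]$. Each $x_l$, and hence each $x\in\uul X(E)$, pulls $J$ back into the ideal generated by $p$. As $E_\Z$ is flat, $x$ lifts uniquely to $V'$. Since $V'_\C=V_\C$, the immersion $\iota$ lifts to a morphism $X\ra V'$. By the universal property $V'\ra V$ has a section, and so $J=p\,\cO_V$. \fin

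\subsection{Examples}

\subsubsection{ \ } A reduced scheme which is proper and flat over $\Z$ is admissible, by the valuative criterion. So is the N\'eron model of an abelian variety over $\Q$. On the other hand $\Spec\Z[\sqrt{-1},1/(2+\sqrt{-1})]$ is regular, flat and surjective over $\Z$, but has no model.

\subsubsection{ \ } The scheme $\Spec\Z[x,1/x(1-x)]$ has the integral point $x=e^{2\pi i/6}$, so it is the extension of an affine Banach variety. This is false in the cyclotomic variant, by Theorem~2~ii), since a complex torus has no non-constant unit $x$ such that $1-x$ is a unit.

\subsubsection{ \ } Let $V$ be the complement in $\A^3$ of the curve $z=0$, $y^2+y=x^3-x$. It is smooth over $\Z$, and the inclusion $\Gm^3\ra V$ is dense. So $V$ has a model in every variant. But $H^4(V(\C),\Q)$ is a Tate twist of the $H^1$ of an elliptic curve, so the motive of $V$ is not mixed Tate. If ``smooth over $\F_1$'' means that $X_\Z$ is smooth, Question~4 of \cite{So1} therefore has a negative answer.

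\subsection{ \ } Theorem~2 settles the cyclotomic Banach variant for affine varieties, and for finitely generated models of quasi-projective ones. I have not been able to remove these restrictions.

\st{Question} {\it Does Theorem~$2$~{\rm i)} hold when $V$ is not quasi-projective? Does {\rm ii)} hold for finite varieties which are not finitely generated?}

\section{Zeta functions}

\subsection{ \ } Put $R_n=\Z[T]/(T^n-1)$. This ring has $2n$ roots of unity, and $X(R_n)$ is the set of points of $X$ in $\F_{1^n}$. A variety $X$ satisfies condition (Z) of \cite{So1}, 6.1, if there is a polynomial $N(x)=\sum c_ix^i\in\Z[x]$ with $\#X(R_n)=N(2n+1)$ for all $n\geq1$. Its zeta function is then $\zeta_X(s)=\prod(s-i)^{c_i}$.

If $V$ is torified by tori of dimensions $d_l$, put $N_V(x)=\sum_l(x-1)^{d_l}$. Then $\#V(\F_q)=N_V(q)$ for every finite field $\F_q$.

\st{Theorem 3} i) {\it Let $V$ be admissible and $\psi:D\ra V$ any morphism from a diagonal scheme. Then $V$ has a finite Banach model with $X(R_n)=\psi(\mu_D(R_n))$ for all $n$.}

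\smallskip

\noindent ii) {\it Every torified variety $V$ has a finite Banach model which satisfies {\rm (Z)} with the polynomial $N_V$.}

\smallskip

\noindent iii) {\it Let $G/P$ be a flag variety of a split reductive group over $\Z$, with Bruhat cells $\A^{\ell(w)}$, $w\in W/W_P$. Both in the original sense and in the cyclotomic variant, it has a finite Banach model $X$ with $\fa_X=\C$ and, for $R\neq0$,
$$
X(R)=\coprod_w\,(\mu(R)\cup\{0\})^{\ell(w)}\,.
$$
Its zeta function is $\zeta_X(s)=\prod_w(s-\ell(w))$.}

\st{Proof} i) Apply Proposition~3 with $T=D$. Proceed as in the proof of Theorem~1, taking $K_0$ to contain also the compact groups $\Hom(M_l,S^1)$, and using in Proposition~7 the functors
$$
\ul X_1=\ul{V_1}^{\,-}_{\,K_1}\,,\qquad\ul X_0=\ul{V_0}^{\,-}_{\,K_0}\cup\mu_D\,.
$$
Since $R_n$ maps to $\Z$, the element $-1$ is not a square in it. So $\ul X_0(R_n)=\mu_D(R_n)$.

\smallskip

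\noindent ii) Each irreducible component of $V$ is the closure of one of the tori, so $V$ is admissible. Apply i) to the disjoint union $D$ of the tori. Their images are disjoint, so $\#X(R_n)=\sum_l(2n)^{d_l}$.

\smallskip

\noindent iii) Split each Bruhat cell into its coordinate tori, and let $D$ be their disjoint union. The morphism $D\ra G/P$ is surjective and the fibres of $G/P$ are smooth, so it is dense. Theorem~2~i) gives a model with the stated points, and $N(x)=\sum_wx^{\ell(w)}$. By construction $\fa_X$ is the closure of $\cO((G/P)_\C)=\C$. \fin

\subsection{Remarks}

\subsubsection{ \ } Question~3 of \cite{So1} asks whether a certain object, the union of four strata $\A^4$, $\A^3$, $\A^2$, ${\mathbb P}^2$, is a model of $G(2,4)$. It is not: nothing in it links the strata, so one can send the open stratum to $0\in{\mathbb P}^1$ and the others to $\infty$. However, Theorem~2~i) applies to the tori of these strata. It gives a model with the same algebra $\C$ and with exactly the points counted in \cite{So1}, Th\'eor\`eme~2~iii).

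\subsubsection{ \ } Taking $D$ empty in Theorem~3~i), we see that every admissible variety has a model with $\zeta_X(s)=1$. So $\zeta_X$ is not determined by $X_\Z$. The models in i) and ii) use auxiliary points which the rings $R_n$ do not see. Those in iii), like all the models of Theorem~2, have in any ring only the points that come from roots of unity.

\end{document}
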